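\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[totalwidth=450pt,totalheight=650pt]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\sB}{\mathcal{B}}
\newcommand{\sE}{\mathcal{E}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sS}{\mathcal{S}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\vsig}{\varsigma}
\newcommand{\NL}{\mathrm{NL}}
\newcommand{\sq}[1]{[\![#1]\!]}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
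\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title{A short proof of the Sobolev estimates for fractional Radon transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Street proved that multi-parameter fractional Radon transforms act on the
non-isotropic $L^p$ Sobolev spaces attached to their surfaces, shifting
smoothness by their order. We give a short, self-contained proof of this theorem
under its original hypotheses. A transport equation in the parameters takes the
place of the quantitative Frobenius theorem, and a martingale takes the place of
Calder\'on-Zygmund theory on the leaves of a foliation. We also recover the
optimal smoothing in isotropic Sobolev spaces under the curvature condition of
Christ, Nagel, Stein, and Wainger.
\end{abstract}

\tableofcontents

\section{Introduction}

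Let $\gamma_t(x)\in\R^n$ be a smooth function of $x\in\R^n$ and of small
$t\in\R^N$, with $\gamma_0(x)=x$. Christ, Nagel, Stein, and Wainger \cite{CNSW}
found a curvature condition on $\gamma$ under which
\[
Tf(x)=\psi(x)\int f(\gamma_t(x))K(t)\,dt
\]
is bounded on $L^p$, $1<p<\infty$, when $\psi$ is a cut-off and $K$ is a
Calder\'on-Zygmund kernel with small support. Stein and Street \cite{Str12,SS}
allowed $K$ to be singular with respect to $\nu$ independent dilations, under a
hypothesis on $\gamma$ called finite generation. Under the same hypothesis,
Street \cite{Str17} defined Sobolev spaces $\NL^p_s$, $s\in\R^\nu$, adapted to
$\gamma$. His main theorem \cite[Theorem 6.2]{Str17} says that a kernel of order
$r\in\R^\nu$ gives a bounded operator
\begin{equation}\label{EqIntro}
T:\NL^p_{s+r}\to\NL^p_s .
\end{equation}
This holds for small $r$ and $s$ in general, and for all $r$ and $s$ when
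$\gamma$ is linearly finitely generated.

The original proof of \eqref{EqIntro} rests on the quantitative Frobenius theorem
of \cite{Str11}, the main $L^2$ estimate of \cite{Str12}, and the maximal theorem
of \cite{SS}. The last of these needs a Calder\'on-Zygmund theory which is uniform
over the leaves of a singular foliation. We prove \eqref{EqIntro} in full without
using any of these results. Two observations make this possible.
\begin{itemize}
\item Apply several of the maps $\gamma_t^{\pm1}$ to a fixed point and evaluate
$f$ at the result. As a function $F(\tau,\sigma)$ of two groups of parameters,
this satisfies equations $J\,\partial_{\sigma_k}F=\bv_k\cdot\nabla_\tau F$. The
coefficients are smooth uniformly in the point and the scale, and the leading
Taylor term of $J$ is one fixed polynomial. They come from a linear ODE, written
in a spanning set of vector fields which need not be independent. All the $L^2$
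estimates follow by integrating by parts in $\tau$. No scaling coordinates or
volume estimates are needed.
\item Compose random maps $\gamma_{2^{-k}t}$, one at each scale. The resulting
martingale gives Littlewood-Paley inequalities adapted to $\gamma$ in a few
lines, with no geometric hypothesis.
\end{itemize}

Sections \ref{SecKer} and \ref{SecSurf} contain the definitions, and Section
\ref{SecRes} the statements. The main theorem is proved in Sections
\ref{SecAv}--\ref{SecRadon}. The application to isotropic spaces, in Sections
\ref{SecIso} and \ref{SecOpt}, is not needed for it. We do not revisit the
theorems of \cite{Str17} which compare the spaces attached to different surfaces.

Apart from textbook harmonic analysis, we quote only the classical Frobenius
theorem, the martingale inequalities of Doob and Burkholder, and the sublevel set
estimate in one variable. Each is stated where it is used.

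\subsection{The single parameter case}

Suppose $\nu=1$ and $\gamma$ satisfies the curvature condition at $x_0$. The
Taylor expansion of $\gamma$ produces vector fields with degrees, whose
commutators span the tangent space at $x_0$. Let $d_-$ be the lowest degree which
occurs, and $d_+$ the degree needed to span. For small $r$, an operator of order
$r$ loses $r/d_-$ ordinary derivatives if $r\ge0$, and gains $|r|/d_+$ derivatives
if $r\le 0$. Both numbers are sharp. This is \cite[Theorem 1.3]{Str17}, where it is
stated on $L^p_s$ for small $s$ and deduced from the two-parameter theory. We
prove it directly, for every real $s$, as Theorem \ref{ThmIso}.

\subsection{Past work}

The closest work is \cite{Str17}, together with \cite{Str12,SS}; we know of no
other proof of \eqref{EqIntro}. Sharp smoothing for more special surfaces had been
found by Cuccagna \cite{Cuc} and Greenblatt \cite{Gre}.

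We keep several ideas from these sources. High powers of $TT^*$, the free
nilpotent model, and Jacobians vanishing to finite order come from Christ
\cite{Chr} and from \cite{CNSW}. The alternating sum \eqref{EqB} and its use in
Section \ref{SecMax} follow \cite{SS}, and the bootstrap there is due to Nagel,
Stein, and Wainger \cite{NSW}. Lemma \ref{LemDecomp} and the absorption argument of
Section \ref{SecRadon} are shorter versions of steps in \cite{Str17}.

The two observations above have ancestors in probability. The first is a finite
dimensional relative of the integration by parts of Kusuoka and Stroock
\cite{KS,Kus} for diffusions whose vector fields generate a finitely generated
module. The rank argument in Lemma \ref{LemRank} is the usual one for Chow's
theorem; see \cite{Kre}. The second adapts Rota's construction \cite{Rot}, which
Stein \cite{Ste} applied to the Littlewood-Paley theory of semigroups. For
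single-parameter convolution operators, Langowski, Mirek, Wright, and Wr\'obel
\cite{LMWW} have recently given a different elementary proof of the maximal
theorem, by duality. We do not use their method.

\section{Definitions: Kernels}\label{SecKer}

Fix nonzero vectors $e_1,\dots,e_N\in[0,\infty)^\nu$, and let $c_0$ be the smallest
of their nonzero entries. For $\delta\in[0,\infty)^\nu$, $t\in\R^N$,
$\alpha\in\N^N$, and $j\in\Z^\nu$, put $2^j=(2^{j_1},\dots,2^{j_\nu})$ and
\[
\delta t=(\delta^{e_1}t_1,\dots,\delta^{e_N}t_N),\qquad
\deg\alpha=\sum_l\alpha_le_l,\qquad
\vsig^{(2^j)}(t)=2^{j\cdot(e_1+\dots+e_N)}\vsig(2^jt).
\]
Here $0\in\N$ and $0^0=1$. For $1\le\mu\le\nu$, let $t_{[\mu]}$ be the group of
coordinates $t_l$ with $e_l^\mu\neq0$. Let $V_\mu\subseteq\R^N$ be spanned by the
coordinates for which $e_l^\mu$ is the \emph{only} nonzero entry of $e_l$. For
$t\in V_\mu$, the point $\delta t$ depends only on $\delta_\mu$, and we also write
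it as $\delta_\mu t$.

For a multi-index, $|\alpha|$ is its length. For $t$, $j$, $r$, and $s$, $|\cdot|$
is the maximum norm. We write $Q(a)=\{t\in\R^N:|t|<a\}$.

\begin{defn}
A bounded family $\{\vsig_j\}_{j\in\N^\nu}$ in the Schwartz space
$\mathscr S(\R^N)$ is \textbf{admissible} if all moments of $\vsig_j$ in the
variable $t_{[\mu]}$ vanish whenever $j_\mu\ne0$. For $r\in\R^\nu$, the class
$\sK_r(a)$ consists of the distributions
\[
K=\eta\sum_{j\in\N^\nu}2^{j\cdot r}\vsig_j^{(2^j)},
\]
with $\eta\in C_0^\infty(Q(a))$ and $\{\vsig_j\}$ admissible. The sum converges by
the proof of Lemma \ref{LemDecomp}(i).
\end{defn}

\section{Definitions: Vector fields and surfaces}\label{SecSurf}

Fix open sets $\Omega_0\Subset\Omega'\Subset\R^n$. Let $\gamma_t(x)$ be smooth for
$t$ near $0$ and $x$ near $\overline{\Omega'}$, with $\gamma_0(x)=x$. Define vector
fields $W(t)$ and $X_\alpha$ by
\begin{equation}\label{EqW}
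W(t,x)=\frac{d}{du}\Big|_{u=1}\gamma_{ut}\circ\gamma_t^{-1}(x),\qquad
W(t)\sim\sum_{|\alpha|>0}t^\alpha X_\alpha .
\end{equation}
The notation $ut$ always means ordinary scalar multiplication. Call $\alpha$
\textbf{pure} if $\deg\alpha$ has exactly one nonzero entry. Let
$\sS=\{(X_\alpha,\deg\alpha):\alpha\text{ pure}\}$, and let $\sL(\sS)$ be the closure
of $\sS$ under the operation $(X,d),(X',d')\mapsto([X,X'],d+d')$.

Suppose we are given a finite set $\sF\subset\sL(\sS)$ and $\rho>0$. For
$\delta\in[0,1]^\nu$, list the fields $\delta^dX$, $(X,d)\in\sF$, as $Z_1,Z_2,\dots$.
For $x\in\Omega'$, the Carnot-Carath\'eodory ball $\sB=\sB(x,\delta)$ is the set of
points reached from $x$ in unit time by paths $z'=\sum h_l(u)Z_l(z)$ with
$\|\sum h_l^2\|_{L^\infty}<\rho^2$.

Consider functions on $\sB$, one for each $x$ and $\delta$, which may also depend on
$t\in Q(\rho)$. We call them \textbf{tame} if each iterated derivative along the
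$Z_l$ and in $t$ is continuous, and is bounded uniformly in $x\in\Omega'$ and
$\delta\in[0,1]^\nu$. A vector field is \textbf{controlled} if on $\sB$ it is a
combination of the $Z_l$ with tame coefficients.

\begin{defn}\label{DefFG}
We distinguish two cases.
\begin{description}
\item[Case I:] $\gamma$ is \textbf{finitely generated} on $\Omega'$ if, for some
$\sF$ and $\rho$, the fields $[Z_k,Z_l]$ and $W(\delta t)$ are controlled.
\item[Case II:] $\gamma$ is \textbf{linearly finitely generated} on $\Omega'$ if this
holds with $\sF=\{(X_\alpha,\deg\alpha):\alpha\text{ pure},\ |\alpha|=1\}$.
\end{description}
\end{defn}

These are the hypotheses of \cite[Section 4]{Str17}, with the generating set taken
inside $\sL(\sS)$, as it is in \cite[Section 4]{SS}. Under them, $\sB$ is an
injectively immersed submanifold whose tangent spaces are spanned by the $Z_l$.
This is the classical Frobenius theorem for distributions of non-constant rank;
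see \cite{Sus}. Tame functions are smooth on $\sB$. We use the manifold structure
only to solve ODEs and to apply the chain rule.

\section{Results: Fractional Radon transforms}\label{SecRes}

\begin{defn}
\textbf{Sobolev data} $\fD$ on $Q(a)$ consist of $\eta\in C_0^\infty(Q(a))$, an
admissible family $\{\vsig_j\}$ such that $\eta\sum\vsig_j^{(2^j)}$ is the Dirac mass
at $0$, and $\psi\in C_0^\infty(\Omega')$ equal to $1$ near $\overline{\Omega_0}$. For
$f\in C_0^\infty(\Omega_0)$ and $s\in\R^\nu$, set
\begin{gather*}
D_jf(x)=\psi(x)\int f(\gamma_t(x))\psi(\gamma_t(x))\eta(t)\vsig_j^{(2^j)}(t)\,dt,\\
\|f\|_{\NL^p_s(\fD)}=\Big\|\Big(\sum_{j\in\N^\nu}|2^{j\cdot s}D_jf|^2\Big)^{1/2}\Big\|_{L^p}.
\end{gather*}
\end{defn}

\begin{defn}
A \textbf{fractional Radon transform of order} $r$ on $Q(a)$ is an operator
\[
Tf(x)=\psi_1(x)\int f(\gamma_t(x))\psi_2(\gamma_t(x))\kappa(t,x)K(t)\,dt,
\]
where $\psi_1,\psi_2\in C_0^\infty(\Omega_0)$, $\kappa$ is smooth, and $K\in\sK_r(a)$.
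\end{defn}

\begin{thm}[Street]\label{ThmMain}
Let $\gamma$ be finitely generated on $\Omega'$. There is an $a>0$, and for each
$1<p<\infty$ there is an $\epsilon=\epsilon(p,\gamma,e)>0$, with the following
property. If $|r|,|s|<\epsilon$, $T$ is a fractional Radon transform of order $r$ on
$Q(a)$, and $\fD,\fD'$ are Sobolev data on $Q(a)$, then
\[
\|Tf\|_{\NL^p_s(\fD')}\lesssim\|f\|_{\NL^p_{s+r}(\fD)},\qquad
\|f\|_{\NL^p_s(\fD')}\approx\|f\|_{\NL^p_s(\fD)},\qquad f\in C_0^\infty(\Omega_0).
\]
If $\gamma$ is linearly finitely generated on $\Omega'$, this holds for all
$r,s\in\R^\nu$.
\end{thm}
\begin{proof}The proof occupies Sections \ref{SecAv}--\ref{SecRadon}.\end{proof}

Next let $\nu=1$, and suppose that the fields in $\sL(\sS)$ span the tangent space at
$x_0$. Let $d_+$ be the least number such that those of degree at most $d_+$ span it.
Let $d_-$ be the least $\deg\alpha$ for which $X_\alpha$ has a nonzero germ at $x_0$.
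Write $L^p_s$ for the usual Sobolev space.

\begin{thm}\label{ThmIso}
There are a neighborhood $\Omega_0$ of $x_0$ and an $a>0$, and for each $1<p<\infty$
there is an $\epsilon>0$, with the following property. Let $|r|<\epsilon$ and
$s,s'\in\R$. Put $d=d_-$ if $r\ge0$ and $d=d_+$ if $r<0$. Then every fractional Radon
transform of order $r$ on $Q(a)$ is bounded from $L^p_s$ to $L^p_{s'}$ if and only if
$s'\le s-r/d$.
\end{thm}
\begin{proof}Sufficiency is in Section \ref{SecIso}, and necessity in Section
\ref{SecOpt}.\end{proof}

\section{Proofs: Kernels and averages}\label{SecAv}

Multiply $\gamma_t(x)-x$ by a cut-off equal to $1$ near $\overline{\Omega'}$, and
shrink $\rho$. This affects neither the hypotheses nor the operators. We may
therefore assume that, for small $t$, $\gamma_t$ is a diffeomorphism of $\R^n$ equal
to the identity off a fixed compact set, with $\|d\gamma_t-I\|\le1/4$. The number $a$
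will be fixed in Lemma \ref{LemL2}. We write $\|R\|_p$ for the norm of an operator $R$
on $L^p(\R^n)$.

An \textbf{average at scale} $\delta\in[0,1]^\nu$ is an operator
\[
Af(x)=\int f(\gamma_{\delta t}^{\pm1}(x))\,\kappa(\delta t,x)\,\phi(t)\,dt .
\]
The \textbf{amplitude} $\kappa$ is smooth with bounded derivatives, and the
\textbf{bump} $\phi$ belongs to $C_0^\infty(Q(3a))$. The average is \textbf{forward} or
\textbf{backward} according to the sign. Averages are bounded on $L^p$ for
$1\le p\le\infty$. By a change of variables, $A^*$ is an average at the same scale, in
the opposite direction, with bump $\bar\phi$. All our estimates will be uniform in the
scales, and uniform over bounded sets of amplitudes and bumps.

A \textbf{family of blocks} is a family of operators
\[
E_jf(x)=\int f(\gamma_t(x))\,\kappa(t,x)\,\vsig_j^{(2^j)}(t)\,dt,\qquad j\in\N^\nu,
\]
where $\{\vsig_j\}$ is admissible, $\kappa\in C_0^\infty(Q(a)\times\Omega')$, and
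$\gamma_t(x)\in\Omega'$ on the support of $\kappa$. The $D_j$ form such a family. A
fractional Radon transform of order $r$ is a sum $\sum2^{j\cdot r}T_j$ for a family of
blocks $\{T_j\}$. Any operator with an index in $\Z^\nu\setminus\N^\nu$ is understood to
be zero.

\begin{lemma}\label{LemDecomp}
Let $\{E_j\}$ be a family of blocks.
\begin{enumerate}[(i)]
\item For each $L$ there is an $L'$ with $\|E_jf\|_{C^L}\lesssim2^{-L|j|}\|f\|_{C^{L'}}$.
\item We can write $E_j=\sum_{\ell=0}^{|j|}E_{j,\ell}$, where $E_{j,\ell}$ is a forward
average with amplitude $\kappa$, scale $2^{j\wedge\ell-j}$, and bump $\phi_{j,\ell}$
supported in $Q(2a)$. Here $(j\wedge\ell)_\mu=\min(j_\mu,\ell)$. For every $L'$, the
functions $2^{L'\ell}\phi_{j,\ell}$ are bounded in $C^\infty$. Given $L$, and $\mu$ with
$j_\mu\ne0$, we can arrange that the moments of $\phi_{j,\ell}$ in $t_{[\mu]}$ of order
less than $L$ vanish.
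\end{enumerate}
\end{lemma}
\begin{proof}
Let $\triangle$ be the Laplacian in $t_{[\mu]}$. If $j_\mu\neq0$, then $\hat\vsig_j$
vanishes to infinite order where $\xi_{[\mu]}=0$. Hence
$\vsig_j=\triangle^L\tilde\vsig_j$, with $\tilde\vsig_j$ bounded in $\mathscr S$. Now
\[
E_jf(x)=\int f(\gamma_{2^{-j}t}(x))\,\kappa(2^{-j}t,x)\,\vsig_j(t)\,dt,
\]
and each integration by parts in $t_{[\mu]}$ gains $2^{-c_0j_\mu}$. Choosing $\mu$ with
$j_\mu=|j|$ gives (i).

For (ii), take $L=0$ if no moments are wanted. Fix $\chi\in C_0^\infty(-2a,2a)$ equal to
$1$ on $[-a,a]$, and put $\chi_\ell(t)=\prod_l\chi(2^{-(j\wedge\ell)\cdot e_l}t_l)$ and
$\chi_{-1}=0$. Since $\chi_{|j|}=1$ near the support of $\kappa(2^{-j}\cdot,x)$, we may
replace $\vsig_j$ by $\sum_{\ell\le|j|}\vsig_{j,\ell}$, where
\[
\vsig_{j,\ell}=\triangle^L\big((\chi_\ell-\chi_{\ell-1})\tilde\vsig_j\big).
\]
Let $\ell\geq1$. If the $l$th factors of $\chi_\ell(t)$ and $\chi_{\ell-1}(t)$ differ,
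then $j_{\mu'}\ge\ell$ for some $\mu'$ with $e_l^{\mu'}\ne0$, and
$|t_l|\ge2^{(j\wedge(\ell-1))\cdot e_l}a\ge2^{c_0(\ell-1)}a$. Thus every derivative of
$\vsig_{j,\ell}$ is $O(2^{-L'\ell})$ for every $L'$. Set
$\phi_{j,\ell}=\vsig_{j,\ell}^{(2^{j\wedge\ell})}$. This dilation costs only a fixed
power of $2^\ell$ in each $C^k$ norm.
\end{proof}

\section{Proofs: Littlewood-Paley theory from a martingale}\label{SecLP}

Fix $\mu$. Let $t^0,t^1,\dots$ be independent random points of $V_\mu$ with a common
smooth density supported in $Q(a)$, and put $\theta_k=\gamma_{2^{-k}t^k}$. Since
$\theta_k-\mathrm{id}=O(2^{-c_0k})$ in $C^\infty$, the compositions
\[
\Psi_k=\cdots\circ\theta_{k+1}\circ\theta_k
\]
converge to diffeomorphisms whose Jacobians are uniformly bounded above and below. Let
$\Psi_k'$ be an independent copy of $\Psi_k$, and define positive operators
\[
S_k^\mu f=\bE\,f\circ\Psi_k'\circ\Psi_k^{-1},\qquad S^\mu_\infty=I,\qquad S^\mu_{-1}=0.
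\]
Then $S_k^\mu\to I$ strongly on $L^p$, $p<\infty$. Put
\[
\Delta_k^\mu=S_k^\mu-S_{k-1}^\mu,\qquad
\Delta_j=\Delta^1_{j_1}\cdots\Delta^\nu_{j_\nu}\quad(j\in\N^\nu).
\]
Thus $\sum_j\Delta_j=I$ strongly, the sum being taken over expanding cubes.

\begin{lemma}\label{LemLP}
For $1<p<\infty$, the functions $\sup_k|S_k^\mu f|$, $(\sum_j|\Delta_jf|^2)^{1/2}$, and
$(\sum_j|\Delta_j^*f|^2)^{1/2}$ have $L^p$ norm $\lesssim\|f\|_{L^p}$.
\end{lemma}
\begin{proof}
For fixed $x$, let $m_k(x)$ be the conditional expectation of $f(\Psi_0(x))$ given
$t^0,\dots,t^{k-1}$, and let $m_{-1}=0$. The inequalities of Doob and Burkholder
\cite{Bur} say that, for any choice of signs,
\[
\bE\sup_k|m_k(x)|^p+\bE\Big|\sum_k\pm(m_k(x)-m_{k-1}(x))\Big|^p
\le C_p\,\bE|f(\Psi_0(x))|^p .
\]
The integral in $x$ of the right side is $\lesssim\|f\|_{L^p}^p$. Now $m_k(x)$ is the
expectation over $\Psi_k'$ of $f(\Psi_k'\circ\Psi_k^{-1}\circ\Psi_0(x))$. Therefore
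\[
S_k^\mu f=\bE\,m_k\circ\Psi_0^{-1}.
\]
The map $m\mapsto\bE\,m\circ\Psi_0^{-1}$ is positive, and is bounded from $L^p$ of the
product space to $L^p(\R^n)$. This bounds $\sup_k|S_k^\mu f|$, and shows that the
operators $\sum_k\pm\Delta_k^\mu$ are uniformly bounded on $L^p$. By duality, so are
their adjoints. Compose these operators over $\mu$ and apply Khintchine's inequality in
each of the $\nu$ sequences of signs.
\end{proof}

\section{Proofs: A transport equation}\label{SecTrans}

We start with a model. Choose $m$ so that each field in $\sF$ is an iterated commutator
of fields $X_{\alpha^1},\dots,X_{\alpha^k}$, with the $\alpha^i$ pure and
$\sum|\alpha^i|\le m$. In Case II take $m=1$. For pure $\alpha$ with $|\alpha|\le m$,
introduce a symbol $\xi_\alpha$ of weight $|\alpha|$. Let $\fn$ be the free Lie algebra
on these symbols, modulo the commutators of weight greater than $m$, and let $G$ be its
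simply connected group. Fix a basis $\xi_1,\dots,\xi_q$ of $\fn$ which consists of
iterated commutators and contains the generators. Let $w_l\le m$ be the weight of
$\xi_l$.

For $t\in V_\mu$, put $W^0(t)=\sum t^\alpha\xi_\alpha$ and define $g(t)\in G$ by
\[
g(0)=1,\qquad g(ut)^{-1}\partial_u\,g(ut)=W^0(ut)/u .
\]
Given $\mu_1,\dots,\mu_M$ and
$\tau=(\tau^1,\dots,\tau^M)\in V_{\mu_1}\times\dots\times V_{\mu_M}$, let
$g(\tau)=g(\tau^1)\cdots g(\tau^M)$. For each scalar coordinate $\tau_i$ of $\tau$, write
\[
g(\tau)^{-1}\partial_{\tau_i}g(\tau)=\sum_lb^0_{il}(\tau)\,\xi_l .
\]
The map $g$ intertwines scalar multiplication with the dilations of $G$. Hence
$b^0_{il}$ is a homogeneous polynomial of degree $w_l-1$.

\begin{lemma}\label{LemRank}
For some $\mu_1,\dots,\mu_M$, the matrix $(b^0_{il})$ has a $q\times q$ minor $P(\tau)$
which is not identically zero.
\end{lemma}
\begin{proof}
Choose the sequence, and a point $\tau$, so that the rank of $dg(\tau)$ is as large as
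possible. A small neighborhood of $\tau$ is mapped onto a submanifold $H$ of $G$. By
maximality, for every $\mu$ the map $V_\mu\times H\ni(t,h)\mapsto g(t)h$ has rank
$\dim H$. Thus $(\partial_{t_l}g(t))h$ is tangent to $g(t)H$. In other words, the right
invariant field given by $g(t)^{-1}\partial_{t_l}g(t)\in\fn$ is tangent to $H$. The
elements of $\fn$ with this property form a subalgebra. It contains
$\sum_lt_l\,g(t)^{-1}\partial_{t_l}g(t)=W^0(t)$ for all $\mu$ and $t\in V_\mu$, so it
contains every generator. Hence $\dim H=q$.
\end{proof}

Fix this sequence and this minor. The polynomial $P$ is homogeneous of degree
$d_0=\sum(w_l-1)$. In Case II, $d_0=0$.

A \textbf{word at scale} $\delta$ is a composition
\[
\Theta_\bt=\gamma^{\pm1}_{\delta t^L}\circ\dots\circ\gamma^{\pm1}_{\delta t^1},\qquad
\bt=(t^1,\dots,t^L)\in(\R^N)^L,
\]
of any number of forward or backward \textbf{letters}. To \textbf{mark} it is to select
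$M$ forward letters, in positions $i_1<\dots<i_M$. We then write $\bt=(\tau,\sigma)$,
where $\tau^k$ is the $V_{\mu_k}$ component of $t^{i_k}$, and $\sigma$ consists of all
the remaining coordinates. Let $\|\bt\|$ be the sum of the absolute values of all the
coordinates. A function of $\bt$ is \textbf{uniformly smooth} if its partial derivatives
of each order are bounded independently of the word, of $x$, and of $\delta$.

\begin{prop}\label{PropTrans}
There is an $a_1>0$ with the following property. For each $x\in\Omega'$,
$\delta\in[0,1]^\nu$, and marked word at scale $\delta$, there are uniformly smooth $J$
and $\bv_k$ on $\{\|\bt\|<2a_1\}$ such that, for every smooth $f$, the function
$F(\bt)=f(\Theta_\bt(x))$ satisfies
\begin{equation}\label{EqTrans}
J\,\partial_{\sigma_k}F=\bv_k\cdot\nabla_\tau F .
\end{equation}
Moreover, $J(\tau,0)=P(\tau)+O(\|\tau\|^{d_0+1})$.
\end{prop}
\begin{proof}
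\emph{A spanning set.} Differentiating $W(\delta t)$ at $t=0$ shows that
$\delta^{\deg\alpha}X_\alpha$ is controlled. Controlled fields preserve tame functions
and are closed under commutators. Let $Y_l$ be the controlled field obtained from the
commutator $\xi_l$ by substituting $\delta^{\deg\alpha}X_\alpha$ for $\xi_\alpha$. In
weights up to $m$, the algebra $\fn$ agrees with the free Lie algebra. So each $Z_k$ is
a combination of the $Y_l$ with fixed constant coefficients, and every controlled field
is a tame combination of the $Y_l$. For the same reason we can write
\[
[Y_k,Y_{k'}]=\sum_lc_{kk'}^lY_l,
\]
with tame $c^l_{kk'}$ which equal the structure constants of $\fn$ whenever
$w_k+w_{k'}\le m$. Next expand $W(\delta t)$ by Taylor's formula to order $m$; the
integral remainder is controlled. This gives
\[
W(\delta t)=\sum_l\omega_l(t,\cdot)\,Y_l,\qquad\omega_l\text{ tame},\qquad
\omega_l(0,\cdot)=0 .
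\]
For $t\in V_\mu$, the function $\omega_l$ is the coefficient of $\xi_l$ in $W^0(t)$, plus
tame multiples of monomials $t^\alpha$ with $|\alpha|=m+1$.

\emph{Words as flows.} By \eqref{EqW}, the curve $u\mapsto\gamma_{\delta(ut)}(y)$ has
velocity field $W(\delta(ut))/u$. Run these flows one after another, reversing time for
the backward letters. Then $\Theta_\bt(x)=z(L)$, where
\[
\partial_uz=\sum_lh_l(u,\bt,z)\,Y_l(z),\qquad z(0)=x .
\]
On the time interval belonging to a letter, $h_l$ is a tame combination of the
coordinates of that letter. So $\int|h|\,du\lesssim\|\bt\|$. If $a_1$ is small, the path
stays in $\sB$ and depends smoothly on $\bt$ there.

Let $\partial_i$ be the derivative in one scalar coordinate of $\bt$. Define
$b_{il}(u,\bt)$ by the linear system
\begin{equation}\label{EqODE}
\partial_ub_{il}=\partial_ih_l+\sum_kb_{ik}\Big(Y_kh_l+\sum_{k'}h_{k'}c^l_{kk'}\Big),
\qquad b_{il}(0,\bt)=0,
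\end{equation}
where $\partial_ih_l$ and the coefficients are evaluated at $(u,\bt,z)$. We claim that
\begin{equation}\label{EqVar}
\partial_iz=\sum_lb_{il}\,Y_l(z).
\end{equation}
Indeed, put $U=\sum h_lY_l$. Then \eqref{EqODE} gives
$\sum_l(\partial_ub_{il})Y_l=\partial_iU+\sum_kb_{ik}[Y_k,U]$. This says that the right
side of \eqref{EqVar} solves the variational equation $\partial_uv=\partial_iU+(dU)v$, in
any chart of $\sB$. The left side solves it too, and both vanish at $u=0$.

The $b_{il}$ are bounded by Gronwall's inequality. Suppose that their $\bt$-derivatives
of order less than $k$ are bounded. By \eqref{EqVar} and the chain rule, a tame function
evaluated along $z$ then has bounded $\bt$-derivatives of order at most $k$. Take such a
derivative of the coefficients or of the forcing term in \eqref{EqODE}. It is $O(1)$ on
the at most $k+1$ time intervals whose letters are being differentiated. On each other
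interval it is bounded by a constant times the size of the variable of that letter. So
its integral in $u$ is bounded, and Gronwall's inequality bounds the derivatives of
$b_{il}$ of order $k$. By induction, the $b_{il}$ are uniformly smooth.

\emph{Comparison with the model.} Let $\sigma=0$, and let $\partial_i$ be a
$\tau$-derivative. The same construction on $G$, with the left invariant fields $\xi_l$,
produces coefficients $h_l^0=O(\|\tau\|^{w_l})$ and a solution
$b^0_{il}(u,\tau)=O(\|\tau\|^{w_l-1})$, whose final value is $b^0_{il}(\tau)$. This
solution satisfies \eqref{EqODE} up to an error $O(\|\tau\|^m)$, for three reasons:
\begin{itemize}
\item $\partial_i(h_l-h_l^0)=O(\|\tau\|^m)$;
\item $h_l-h_l^0$ and $Y_kh_l$ are $O(\|\tau\|^{m+1})$;
\item $c^l_{kk'}$ differs from the structure constant only if $w_k+w_{k'}>m$, and then
$b^0_{ik}h^0_{k'}=O(\|\tau\|^m)$.
\end{itemize}
Only the $M$ marked intervals contribute, so
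$b_{il}(L,\tau,0)=b^0_{il}(\tau)+O(\|\tau\|^m)$.

Let $J$ be the minor of $(b_{il}(L,\bt))$ with the same rows as $P$. Column $l$ of $b^0$
has degree $w_l-1<m$, so $J(\tau,0)=P(\tau)+O(\|\tau\|^{d_0+1})$. By \eqref{EqVar},
\[
\partial_iF=\sum_lb_{il}(L,\bt)\,(Y_lf)(\Theta_\bt(x))
\]
for every $i$. Cramer's rule, applied to the $q$ chosen rows, expresses each
$J\,(Y_lf)(\Theta_\bt(x))$ through $\nabla_\tau F$ with uniformly smooth coefficients.
Substituting this in the formula for $\partial_{\sigma_k}F$ gives \eqref{EqTrans}.
\end{proof}

\begin{rmk}\label{RmkLetters}
An unmarked letter entered the proof only as the flow of a controlled field which
vanishes with the variable of that letter. Any other flow of this kind may be admitted
as an unmarked letter.
\end{rmk}

Fix $\tau_*$ with $P(\tau_*)\neq0$. Then
$(\tau_*\cdot\nabla_\tau)^{d_0}J(0)=d_0!\,P(\tau_*)$. By uniform smoothness we can shrink
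$a_1$ so that
\begin{equation}\label{EqType}
|(\tau_*\cdot\nabla_\tau)^{d_0}J(\bt)|\gtrsim1\quad\text{for }\|\bt\|<2a_1 .
\end{equation}

\begin{lemma}\label{LemHolder}
Let $F$ be as in Proposition \ref{PropTrans}, with $|f|\le1$. Let $\Phi(\tau,\sigma)$ be
uniformly smooth and supported in $\|\tau\|<a_1$, and put
$I(\sigma)=\int F\Phi\,d\tau$ for $\|\sigma\|<a_1$. Then
\[
|I(\sigma)-I(\sigma')|\lesssim\|\sigma-\sigma'\|^{1/(2d_0+1)} .
\]
In Case II, $I$ is uniformly smooth.
\end{lemma}
\begin{proof}
If $J\ne0$ on the support of $\Phi$, then \eqref{EqTrans} gives
\begin{equation}\label{EqIBP}
\partial_{\sigma_k}I=\int F\,\big(\partial_{\sigma_k}\Phi
-\operatorname{div}_\tau(\Phi\bv_k/J)\big)\,d\tau .
\end{equation}
When $d_0=0$ we have $|J|\gtrsim1$. The right side then has the same form as $I$, and we
iterate.

Let $d_0\ge1$. We use the sublevel set estimate: if a real function $\varphi$ satisfies
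$|\varphi^{(d_0)}|\ge1$ on an interval, then $|\varphi|\le\lambda$ on a subset of measure
$O(\lambda^{1/d_0})$; see \cite{CCW}. Split $\Phi$ by a smooth cut-off in $J/\lambda$, where
$0<\lambda\le1$. By \eqref{EqType}, applied on lines parallel to $\tau_*$, the part with
$|J|\le2\lambda$ contributes $O(\lambda^{1/d_0})$ to $I$. By \eqref{EqIBP}, the part with
$|J|\ge\lambda$ contributes a function whose first derivatives are $O(\lambda^{-2})$. Take
$\lambda=\|\sigma-\sigma'\|^{d_0/(2d_0+1)}$.
\end{proof}

\section{Proofs: The $L^2$ estimate}\label{SecL2}

A \textbf{factor} is an average, or one of the operators $S_k^\mu$ and $(S_k^\mu)^*$. The
scale of the latter two is defined to have $\mu$th coordinate $2^{-k}$ and all other
coordinates $0$. The \textbf{top scale} of a product of factors is the coordinatewise
maximum of their scales.

\begin{lemma}\label{LemL2}
There are $a,\epsilon>0$ with the following property. Let $R$ be a product of at most
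$4\nu$ factors, the leftmost being an average whose amplitude vanishes for
$x\notin\Omega'$. Let $\delta$ be its top scale. Fix $\mu$ and $0<\lambda<1$, and select
some factors whose scales have $\mu$th coordinate at most $\lambda\delta_\mu$.
\begin{enumerate}[(i)]
\item Form $R'$ by changing that coordinate to $0$ in the selected factors. Then
$\|R-R'\|_2\lesssim\lambda^\epsilon$.
\item In Case II, suppose that a selected factor is an average whose bump has vanishing
moments in $t_{[\mu]}$ of order less than $L$. Then $\|R\|_2\lesssim\lambda^{\epsilon L}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Truncate the infinite compositions in the $S_k^\mu$. The bounds below do not depend on
the truncation, so they pass to the limit.

Consider any product of at most $4\nu(2M+2)$ factors with scales at most $\delta$. It has
the form
\begin{equation}\label{EqProd}
f\mapsto\int f(\Theta_\bt(x))\,\Phi(\bt,x)\,d\pi(\bt).
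\end{equation}
Here $\Theta$ is a word at scale $\delta$, and $\pi$ is a product measure of bounded mass.
A letter of scale $(\zeta_1\delta_1,\dots,\zeta_\nu\delta_\nu)$ contributes to $\pi$ the
image of its bump or density under $t\mapsto\zeta t$. The sizes of the letters in each
$S_k^\mu$ decrease geometrically, so $\|\bt\|\le Ca$ on the support of $\pi$. \emph{We fix
$a$ so that $Ca<a_1$.} The function $\Phi$ is a product of boundedly many amplitudes and
Jacobians of subwords. It is uniformly smooth, because $\gamma_t-\mathrm{id}=O(|t|)$ in
$C^\infty$.

To prove (i), start from
\[
\|R-R'\|_2^{2M+2}=\big\|\big((R-R')(R-R')^*\big)^{M+1}\big\|_2
\]
and expand every difference except the first. It suffices to estimate $(R-R')H$, where
\[
H=H_0^*(H_1H_2^*)\cdots(H_{2M-1}H_{2M}^*),\qquad H_i\in\{R,R'\}.
\]
For each $k$, some factor of $R$ attains the top scale in the coordinate $\mu_k$. Since
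$\lambda<1$, the corresponding factor of $R'$ does so as well. Adjoints reverse direction.
Hence $H_{2k-1}H_{2k}^*$ contains a forward letter with $\zeta_{\mu_k}=1$, whose
$V_{\mu_k}$ component has a smooth, undilated density. Mark these $M$
letters.\footnote{If $\delta_{\mu_k}=0$, a letter with variable in $V_{\mu_k}$ is the
identity map, and we simply insert one.}

Let $x\in\Omega'$, and let $f$ be smooth with $|f|\le1$. Write $RHf(x)$ and $R'Hf(x)$ as in
\eqref{EqProd}, and freeze all the variables of integration other than $\tau$. The two
integrals become $I(\sigma)$ and $I(\sigma')$, for one function $I$ as in Lemma
\ref{LemHolder}. We get $\sigma'$ from $\sigma$ by setting $t_{[\mu]}=0$ in the letters of
the selected factors of $R$, so $\|\sigma-\sigma'\|\lesssim\lambda^{c_0}$. Therefore
\[
|(R-R')Hf(x)|\lesssim\lambda^{c_0/(2d_0+1)} .
\]
For $x\notin\Omega'$ the left side is zero. This bounds the total variation of the measure
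$f\mapsto(R-R')Hf(x)$, and hence the norm of $(R-R')H$ on $L^\infty$. Its norm on $L^1$ is
$O(1)$. Interpolation gives (i) with $\epsilon=c_0/((2d_0+1)(4M+4))$.

For (ii), treat $RH$ with $H=R^*(RR^*)^M$ in the same way. Now $I$ is uniformly smooth.
Integrate it in the variable $t_{[\mu]}$ of the given factor of the first $R$. This
variable enters $\sigma$ multiplied by numbers at most $\lambda^{c_0}$. Taylor's formula
and the vanishing moments give $\|RH\|_\infty\lesssim\lambda^{c_0L}$, and we finish as
before.
\end{proof}

\subsection{Application: Almost orthogonality}

We need one more family of operators. Fix $0\le\chi\in C_0^\infty(\Omega')$, a bump
$\phi\ge0$ equal to $1$ on $Q(2a)$, and a sign. For $j\in(\N\cup\{\infty\})^\nu$ put
\[
A_jf(x)=\chi(x)\int f(\gamma^{\pm1}_{2^{-j}t}(x))\,\phi(t)\,dt .
\]
For $\sE\subseteq\{1,\dots,\nu\}$, let $j^\sE$ be $j$ with the coordinates in $\sE$ replaced
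by $\infty$. For $j\in\N^\nu$ set
\begin{equation}\label{EqB}
B_j=\sum_{\sE}(-1)^{|\sE|}A_{j^\sE}\prod_{\mu\in\sE}S^\mu_{j_\mu},
\end{equation}
the product being taken in increasing order of $\mu$.

\begin{prop}\label{PropAO}
Consider a product of two or three operators. Suppose each is a block $E_j$, an operator
$B_j$, an operator $\Delta_j$, or the adjoint of one of these. Suppose the leftmost is
$E_j$, $E_j^*$, or $B_j$. Let $D$ be the largest distance between two of their indices.
Then the product has norm $\lesssim2^{-\epsilon D}$ on $L^2$. In Case II, a product of
blocks has norm $\lesssim2^{-LD}$ for every $L$.
\end{prop}
\begin{proof}
We may assume $D\ge2$. Pick two of the operators, with indices $j$ and $j'$, and $\mu$ such
that $j_\mu-j'_\mu=D$. Expand the whole product into products of factors, using Lemma
\ref{LemDecomp} for the blocks. Every term of the operator with index $j'$ has top scale at
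least $2^{-j'}$. Every term of the operator with index $j$ has top scale at most
$2^{\ell+1}2^{-j}$, where $\ell$ is the index from Lemma \ref{LemDecomp} for a block, and
$\ell=0$ otherwise.

Apply Lemma \ref{LemL2}(i) to each term, with $\lambda=2^{\ell+1-D}$, selecting the factors
which come from the operator with index $j$. (Its conclusion is trivial if $\lambda\ge1$.)
The modified terms add up to zero:
\begin{itemize}
\item $E_{j,\ell}$ becomes $0$, since we can take its bump to have mean zero in $t_{[\mu]}$;
\item in $\Delta_j$, the difference $\Delta^\mu_{j_\mu}$ becomes $I-I$;
\item in $B_j$, the terms for $\sE$ and $\sE\cup\{\mu\}$, $\mu\notin\sE$, cancel.
\end{itemize}
The errors add up to $O(2^{-\epsilon D})$, because the bumps $\phi_{j,\ell}$ decay faster
than any power of $2^{-\ell}$. In Case II, use bumps with many vanishing moments and Lemma
\ref{LemL2}(ii).
\end{proof}

\section{Proofs: The maximal and vector valued inequalities}\label{SecMax}

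A sequence of operators $\{H_i\}$ acts on sequences of functions by
$\{f_i\}\mapsto\{H_if_i\}$. Suppose that the $H_i$ are uniformly bounded on $L^1$, and that
$|H_if|\le\sM'|f|$ for a monotone operator $\sM'$ which is bounded on $L^{p_1}$. Then
$\{H_i\}$ is bounded on $L^1(\ell^1)$ and on $L^{p_1}(\ell^\infty)$. By interpolation,
\begin{equation}\label{EqVV}
\{H_i\}\text{ is bounded on }L^{p_0}(\ell^2),\qquad\frac1{p_0}=\frac12+\frac1{2p_1}.
\end{equation}

\begin{prop}\label{PropMax}
The operator $\sM f=\sup_jA_j|f|$ is bounded on $L^p$ for $1<p\le\infty$.
\end{prop}
\begin{proof}
The case $p=\infty$ is trivial, so it suffices to treat $p\le2$. We use induction on the
number of finite coordinates of $j$. If there are none, $A_j$ is multiplication by a
bounded function. We write the inductive step with all coordinates finite. An infinite
coordinate is carried along as $\delta_\mu=0$ and is left out of the definitions of $B_j$
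and $\Delta_j$.

By induction and Lemma \ref{LemLP}, the terms of \eqref{EqB} with $\sE\ne\emptyset$ have
maximal functions which are bounded on every $L^p$, $p>1$. So $\sM$ is bounded on $L^p$ as
soon as $f\mapsto\{B_jf\}_j$ maps $L^p$ to $L^p(\ell^2)$. This map is the sum over
$l\in\Z^\nu$ of
\[
U_lf=\{B_j\Delta_{j+l}f\}_j .
\]
By Proposition \ref{PropAO}, the entries $B_j\Delta_{j+l}\Delta_{i+l}^*B_i^*$ of $U_lU_l^*$
have norm $\lesssim2^{-\epsilon(|l|+|i-j|)/2}$. By Schur's test, $U_l:L^2\to L^2(\ell^2)$
has norm $\lesssim2^{-\epsilon|l|/4}$. Hence $\sM$ is bounded on $L^2$.

Suppose $\sM$ is bounded on $L^{p_1}$, where $1<p_1\le2$. By \eqref{EqVV} for $\{B_j\}$ and
Lemma \ref{LemLP}, the maps $U_l:L^{p_0}\to L^{p_0}(\ell^2)$ are uniformly bounded.
Interpolating and summing in $l$, we find that $\sM$ is bounded on $L^p$ for $p_0<p\le2$.
Repeating this step reaches every $p>1$.
\end{proof}

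\begin{cor}\label{CorVV}
For a family of blocks and any sequence of indices $j(i)$, the sequence $\{E_{j(i)}\}_i$ is
bounded on $L^p(\ell^2)$, $1<p<\infty$, uniformly in the choice of indices.
\end{cor}
\begin{proof}
Take $\chi=1$ on a large enough compact subset of $\Omega'$. By Lemma \ref{LemDecomp}(ii),
$|E_jf|\lesssim\sM f$ with the forward sign, and $|E_j^*f|\lesssim\sM f$ with the backward
sign. So \eqref{EqVV} applies to both sequences for $1<p\le2$. Duality gives the remaining
$p$.
\end{proof}

\section{Proofs: Fractional Radon transforms}\label{SecRadon}

\begin{proof}[Proof of Theorem \ref{ThmMain}]
Fix $p$. Let $\{D_j\}$ and $\{D_j'\}$ come from $\fD$ and $\fD'$, and let $\{E_j\}$ and
$\{E_j'\}$ be any families of blocks. Interpolate between Proposition \ref{PropAO} and
Corollary \ref{CorVV}. We obtain $\beta=\beta(p,\gamma,e)>0$ such that, as operators on
$L^p(\ell^2)$,
\begin{equation}\label{EqDecay}
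\big\|\{E_jE'_{j+l}\}_j\big\|\lesssim2^{-\beta|l|},\qquad
\big\|\{E_jE'_{j+l}D_{j+k}\}_j\big\|\lesssim2^{-\beta(|l|+|k|)} .
\end{equation}
In Case II, $\beta$ can be as large as we please. We prove the theorem with
$\epsilon=\beta/(4\nu)$, which covers both cases.

Write $\sq{g_j}_s=\|(\sum_j|2^{j\cdot s}g_j|^2)^{1/2}\|_{L^p}$. Fix
$f\in C_0^\infty(\Omega_0)$ and $s$ with $\nu|s|<\beta/2$, and put
\[
\sN_0=\sq{D_jf}_s=\|f\|_{\NL^p_s(\fD)},\qquad
\sN(E,E')=\sup_{l\in\Z^\nu}2^{\beta|l|}\,\sq{E_jE'_{j+l}f}_s .
\]
These quantities are finite by Lemma \ref{LemDecomp}(i). Since $\sum D_j=\psi^2$, for each
$j$ we have the absolutely convergent expansion
\[
f=\psi^4f=\sum_{k,k'\in\Z^\nu}D_{j+k}D_{j+k+k'}f .
\]
The two estimates in \eqref{EqDecay} give two bounds for each resulting term:
\[
2^{\beta|l|}\,\sq{E_jE'_{j+l}D_{j+k}D_{j+k+k'}f}_s\lesssim
2^{\nu|s|(|k|+|k'|)}\min\big\{2^{-\beta|k'|}\sN(D,D),\ 2^{-\beta|k|}\sN_0\big\}.
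\]
Replace the minimum by the geometric mean, and sum in $k$ and $k'$. The result is
\[
\sN(E,E')\lesssim\sN(D,D)^{1/2}\,\sN_0^{1/2}.
\]
Taking $E=E'=D$ gives $\sN(D,D)\lesssim\sN_0$. Hence, for all families of blocks,
\begin{equation}\label{EqKey}
\sq{E_jE'_{j+l}f}_s\lesssim2^{-\beta|l|}\|f\|_{\NL^p_s(\fD)},\qquad\nu|s|<\beta/2 .
\end{equation}

Now let $|r|,|s|<\epsilon$ and $T=\sum2^{j\cdot r}T_j$. By \eqref{EqKey}, with $s+r$ in place
of $s$,
\[
\|Tf\|_{\NL^p_s(\fD')}\le\sum_{l\in\Z^\nu}2^{l\cdot r}\,\sq{D_j'T_{j+l}f}_{s+r}
\lesssim\sum_{l\in\Z^\nu}2^{(\nu|r|-\beta)|l|}\|f\|_{\NL^p_{s+r}(\fD)}
\lesssim\|f\|_{\NL^p_{s+r}(\fD)} .
\]
The same computation applies with $T_j=D_j$ and $r=0$, in which case $Tf=f$. By symmetry,
the norms defined by $\fD$ and $\fD'$ are equivalent.
\end{proof}

\subsection{Isotropic Sobolev spaces}\label{SecIso}

For the case $r=0$ of Theorem \ref{ThmIso} we need the $L^p$ theorem of \cite{CNSW,SS}. It
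follows quickly from what we have proved.

\begin{prop}\label{PropLp}
If $\gamma$ is finitely generated on $\Omega'$, every fractional Radon transform
$T=\sum T_j$ of order $0$ on $Q(a)$ is bounded on $L^p$, $1<p<\infty$.
\end{prop}
\begin{proof}
It suffices to bound finite sums in $j$ uniformly. Such a sum is the sum over
$k,l\in\Z^\nu$ of the operators $\sum_j\Delta_{j+k}T_j\Delta_{j+l}$. By Lemma \ref{LemLP} and
Corollary \ref{CorVV}, these are uniformly bounded on each $L^p$. Apply Proposition
\ref{PropAO} to $T_j\Delta_{j+l}$, $T_j^*\Delta_{j+k}^*$, $T_j\Delta_{j+l}\Delta_{i+l}^*$, and
$T_j^*\Delta_{j+k}^*\Delta_{i+k}$. The Cotlar-Stein lemma then shows that their $L^2$ norms
decay exponentially in $|k|+|l|$. Interpolate and sum.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{ThmIso}]
Let $\sF$ consist of the elements of $\sL(\sS)$ of degree at most $d_+$. Take balls
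$\Omega_0\Subset\Omega'$ about $x_0$ so small that, near $\overline{\Omega'}$, these fields
span and $X_\alpha=0$ for $\deg\alpha<d_-$. Then $\delta^{d_+}V$ is controlled whenever $V$
ranges over a bounded set of smooth fields. Each of $[Z_k,Z_l]$ and $W(\delta t)$ is such a
field plus a combination of the $Z_l$ with coefficients polynomial in $t$; for $W(\delta t)$
this is Taylor's formula. So $\gamma$ is finitely generated. Integrating \eqref{EqW} also
gives, for $x\in\Omega_0$ and bounded $t$,
\begin{equation}\label{EqLow}
\gamma_{\delta t}(x)=x+\delta^{d_-}v(t,x)+o(\delta^{d_-}),\qquad
v(t,x)=\sum_{\deg\alpha=d_-}\frac{t^\alpha}{|\alpha|}X_\alpha(x).
\end{equation}

Let $I=\sum_{k\ge0}\Lambda_k$ be the usual Euclidean Littlewood-Paley decomposition, and put
$\tilde\Lambda_k=\sum_{|k'-k|\le3}\Lambda_{k'}$. For every $L$,
\begin{equation}\label{EqDiag}
\|\Lambda_kT\Lambda_{k'}\|_p\lesssim2^{-L(k+k')}\quad\text{if }|k-k'|>3 .
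\end{equation}
Indeed, for the frequencies $\xi,\xi'$ involved, the phase $\xi'\cdot\gamma_t(x)-\xi\cdot x$
has $x$-gradient $\gtrsim|\xi|+|\xi'|$, because $\|d\gamma_t-I\|\le1/4$. Since $K$ has finite
order, integration by parts in $x$ proves \eqref{EqDiag} for $p=2$. For other $p$,
interpolate with the bound $O(2^{Ck'})$ on $L^1$ and $L^\infty$.

By \eqref{EqDiag} and the square function characterization of $L^p_s$, it suffices to show
that
\begin{equation}\label{EqGoal}
\{2^{-kr/d}\Lambda_kT\tilde\Lambda_k\}_k\text{ is bounded on }L^p(\ell^2).
\end{equation}
For $r=0$ this follows from Proposition \ref{PropLp}, since a bounded operator on $L^p$
extends to $L^p(\ell^2)$. For $r\neq0$ we claim that, for some $\epsilon_1>0$,
\begin{equation}\label{EqTwo}
\|\Lambda_kT_j\|_2\lesssim2^{-\epsilon_1(k-d_+j)},\qquad
\|T_j\tilde\Lambda_k\|_2\lesssim2^{-\epsilon_1(d_-j-k)} .
\end{equation}

Let $\delta$ be the scale of $T_{j,\ell}$, so that $2^{-j}\le\delta\le2^{\ell-j}$. By Remark
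\ref{RmkLetters}, we may admit the translations $x\mapsto x+\delta^{d_+}y$ as unmarked letters
when choosing $a$. Let $\mathcal T_y$ be composition with this translation. The proof of Lemma
\ref{LemL2}(i), with $R=T_{j,\ell}^*\mathcal T_y$ and $R'=T_{j,\ell}^*$, gives
$\|T_{j,\ell}^*(\mathcal T_y-I)\|_2\lesssim2^{-\ell}|y|^{\epsilon_1}$ for $|y|<a$. For larger
$y$ this is trivial. Taking adjoints and summing in $\ell$, we get
\[
\|T_jf(\cdot+y)-T_jf\|_{L^2}\lesssim(2^{d_+j}|y|)^{\epsilon_1}\|f\|_{L^2}.
\]
The kernel of $\Lambda_k$ has mean zero for $k\geq1$, so the first estimate in \eqref{EqTwo}
follows. For the second we may assume $j\ge1$ and use bumps of mean zero. Then \eqref{EqLow}
gives $\|T_j\tilde\Lambda_k\|_\infty\lesssim2^{k-d_-j}+2^{-c_0j}$, and we interpolate with the
trivial bound on $L^1$.

Now substitute $T=\sum2^{jr}T_j$ in \eqref{EqGoal}, and write $j=\lfloor k/d\rfloor+i$. By
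Corollary \ref{CorVV}, the part with a given $i\in\Z$ has norm $\lesssim2^{ir}$. This is
summable over the $i$ with $ir\le0$. If $ir>0$, then \eqref{EqTwo} and interpolation improve
the bound by a factor $2^{-\epsilon|i|}$, with $\epsilon=\epsilon(p,\gamma,e)>0$. Here we use
the first estimate when $r<0$ and the second when $r>0$. So the sum converges for
$|r|<\epsilon$.
\end{proof}

\section{Optimality}\label{SecOpt}

It remains to prove necessity in Theorem \ref{ThmIso}. Decrease $\epsilon$ so that
$\epsilon\le d_+/p$, and suppose that every transform of order $r$ maps $L^p_s$ to $L^p_{s'}$.
In both examples below $\kappa=1$, and the cut-offs are nonnegative and equal to $1$ near the
points under consideration.

\begin{proof}[Proof of necessity for $r\ge0$]
With $v$ as in \eqref{EqLow}, choose $x_1\in\Omega_0$ and $\xi\in\R^n$ such that
$\xi\cdot v(\cdot,x_1)\not\equiv0$. The function $e^{i\xi\cdot v(\cdot,x_1)}$ is bounded and
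not constant, so it is not a polynomial. Hence there is a $\vsig$, with
$\hat\vsig\in C_0^\infty(\R^N\setminus\{0\})$, such that
\[
b(x)=\int e^{i\xi\cdot v(t,x)}\vsig(t)\,dt
\]
is nonzero at $x_1$. Form blocks $T_j$ with $\vsig_j=\vsig$. For every bounded sequence
$\{c_j\}$, the operator $\sum c_j2^{jr}T_j$ has order $r$. The closed graph theorem therefore
gives $\|T_j\|_{L^p_s\to L^p_{s'}}\lesssim2^{-jr}$.

Let $f_j(x)=e^{i2^{jd_-}\xi\cdot x}\chi(x)$, where $\chi\ne0$ is real, smooth, and supported
close to $x_1$. By \eqref{EqLow} and dominated convergence,
$\langle T_jf_j,f_j\rangle\to\int b\chi^2\ne0$. On the other hand,
\[
|\langle T_jf_j,f_j\rangle|\lesssim2^{-jr}\|f_j\|_{L^p_s}\|f_j\|_{L^{p'}_{-s'}}
\lesssim2^{-jr+jd_-(s-s')} .
\]
Thus $s'\le s-r/d_-$.
\end{proof}

For $r<0$ we need a hypersurface which the surfaces leave slowly. Its construction is the one
used for privileged coordinates; see \cite{Bel}.

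\begin{lemma}\label{LemSlab}
There is a smooth function $\varphi$ near $x_0$, with $d\varphi(x_0)\ne0$, such that
\[
\varphi(\gamma_{\delta t^L}\circ\dots\circ\gamma_{\delta t^1}(x_0))=O_L(\delta^{d_+})
\]
as $\delta\to0$, for every $L\geq 0$ and uniformly in $t^1,\dots,t^L\in Q(a)$.
\end{lemma}
\begin{proof}
Filter by degree the real span of the fields in $\sL(\sS)$ of degree less than $d_+$. Working
upwards in degree, choose an adapted basis which consists of fields vanishing at $x_0$ and of
fields $U_1,\dots,U_{n'}$ which are independent at $x_0$. By the definition of $d_+$, we have
$n'<n$. Choose $\varphi$ with $d\varphi(x_0)\neq0$ which vanishes on the submanifold
$\{e^{y_{n'}U_{n'}}\cdots e^{y_1U_1}x_0:y\text{ small}\}$. Then
$U_1^{k_1}\cdots U_{n'}^{k_{n'}}\varphi(x_0)=0$ for all exponents.

By commuting factors, any product of the $X_\alpha$ of total degree less than $d_+$ becomes a
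combination of ordered monomials in our basis, with the fields vanishing at $x_0$ on the left.
So every such product annihilates $\varphi$ at $x_0$. Finally, \eqref{EqW} says that
$t\cdot\nabla_t(f\circ\gamma_t)=(W(t)f)\circ\gamma_t$. By induction on $|\alpha|$, the
coefficient of $t^\alpha$ in $f\mapsto f\circ\gamma_t$ is a combination of products of total
degree $\deg\alpha$. Hence all Taylor coefficients of
$\varphi(\gamma_{t^L}\circ\dots\circ\gamma_{t^1}(x_0))$ of total degree less than $d_+$ vanish.
\end{proof}

\begin{proof}[Proof of necessity for $r<0$]
Take $0\le\phi\in C_0^\infty(Q(a/2))$ with integral $1$, and put
$K=\sum_{j\ge0}2^{jr}\phi^{(2^j)}$. To see that $K\in\sK_r(a)$, let $\chi_0\in C_0^\infty(\R^N)$
equal $1$ near $0$. For $i\ge1$ let $\chi_i(\xi)=\chi_0(\xi)-\chi_0(2\xi)$, where $2\xi$ refers
to the given dilations. Then $K=\sum2^{ir}\vsig_i^{(2^i)}$, where
\[
\hat\vsig_i(\xi)=\chi_i(\xi)\sum_{j\geq0}2^{(j-i)r}\hat\phi(2^{i-j}\xi).
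\]
This family is admissible: the terms with $j\ge i$ are summable because $r<0$, and the others
because $\hat\phi$ decays rapidly.

Let $T$ have kernel $K$, and suppose that $s'-s>|r|/d_+$. Choose $\lambda\le s'-s$ with
$|r|/d_+<\lambda<1/p$. By assumption and \eqref{EqDiag},
$\|\Lambda_kT\|_p\lesssim2^{-k\lambda}$. Let $\Xi$ be the part of a small fixed ball about $x_0$
where $|\varphi|\le h$. Schur's test gives
$\|1_\Xi\tilde\Lambda_k\|_p\lesssim\min\{1,(2^kh)^{1/p}\}$. Since
$T=\sum_k\tilde\Lambda_k\Lambda_kT$, it follows that
\[
\|1_\Xi T\|_p\lesssim h^\lambda .
\]

Let $A$ be the operator with kernel $\phi^{(2^j)}$ in place of $K$, so that
$0\le Af\le2^{j|r|}Tf$ for $f\geq0$. Fix $L$ and take $h=C_L2^{-jd_+}$. Then
$\|1_\Xi A\|_p\lesssim_L2^{-j(\lambda d_+-|r|)}$. If $C_L$ and $j$ are large, Lemma
\ref{LemSlab} shows that $(1_\Xi A)^L1_\Xi=1$ on the ball of radius $2^{-jd_+}$ about $x_0$.
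Taking $L^p$ norms, we get
\[
2^{-jnd_+/p}\lesssim_L2^{-jL(\lambda d_+-|r|)} .
\]
For large $L$ this fails as $j\to\infty$. Hence $s'\le s-r/d_+$.
\end{proof}

\end{document}
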